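\documentclass[10pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Ax}{\mathsf{Ax}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Psh}{\operatorname{PSh}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Gl}{\operatorname{Gl}}
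\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\bu}{^{\bullet}}

\newlist{parts}{enumerate}{1}
\setlist[parts]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Full Completeness of Sheaf Models of Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Sheaf semantics for intuitionistic logic has long been used in two directions. Soundness turns a sheaf model into an independence proof. Completeness turns a computation with sheaves into information about formal proofs: the generic model of a coherent theory satisfies just those coherent sequents which the theory proves~\cite{Johnstone}. The method of gluing extends the second direction from provability to \emph{definability}. Freyd used it to show that the closed natural numbers of higher-order logic are numerals~\cite{LS}, and Lafont to show that adding function types creates no new maps between old types~\cite{Lafont}. The rule that definable real functions are continuous, which goes back to Beeson and Hayashi~\cite{Hayashi}, has a sheaf-theoretic proof due to Joyal (see~\cite{Wares,BM}).

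For homotopy type theory (HoTT), the first direction is well developed. Shulman~\cite{Shulman19} interpreted univalent universes in every $\infty$-topos. Coquand, Ruch and Sattler~\cite{CRS} built sheaf models constructively, and proposed to extend to univalent type theory the sheaf-theoretic study of intuitionistic systems found in~\cite{TvD}. The second direction is more demanding here than in logic, since the proofs of a type form a space. One wants to know whether the \emph{space of closed terms} of a type is its \emph{space of sections} in the sheaf model. This property is called full completeness. Its simplest instance, for the natural numbers and sheaves on a point, is Voevodsky's homotopy canonicity conjecture. A proof of that conjecture was announced by Kapulkin and Sattler~\cite{KS}, and one was written by Bocquet~\cite{Bocquet}.

We prove full completeness over classifying toposes. Let $T$ be a computably presented geometric theory, $\Mod_T$ the type of its models, and $\cE_T$ its classifying $\infty$-topos. The terms of any family $A$ over $\Mod_T$ form a sheaf $\Phi A$ in $\cE_T$. We show that $\Phi$ preserves finite limits, pushouts, truncations and natural numbers, and takes the tautological model of $T$ to the generic one (Theorem~\ref{canonicity}). Hence $\Phi A$ is the interpretation $\sem A$ of $A$ whenever $A$ is \emph{geometric}, that is, built by these operations. For coherent $T$, we deduce that
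\[
\Bigl\{\text{closed terms of }\textstyle\prod_{m:\Mod_T}A(m)\Bigr\}\longrightarrow
\bigl\{\text{global sections of }\sem A\bigr\}
\]
is an equivalence of spaces, provided that $A$ is truncated or that the axioms of $T$ have unique witnesses (Theorem~\ref{main}). The proviso cannot be omitted. Only the type is required to be geometric: its terms may use function types, all universes, univalence and propositional resizing.

As a result, classical invariants count definable functions of plain HoTT, up to provable equality.
\begin{itemize}
\item Let $K$ be a compact polyhedron, or any effectively closed bounded subset of $\RR^d$, regarded in type theory as a mere \emph{set} of Dedekind reals. The closed terms of type $K\to X$, for $X$ a finite cell complex built from pushouts, are the homotopy classes of continuous maps. For instance, the definable maps from $\{x^2+y^2=1\}$ to the higher inductive circle are classified by their degree. In real-cohesive type theory~\cite{Shulman18}, this link between the two circles requires new modalities and axioms.
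\item For an affine scheme $X$ of finite type over $\ZZ$, the closed terms of type $\prod_R\bigl(X(R)\to K(\ZZ/m,n)\bigr)$, with $R$ ranging over strictly henselian rings, are the elements of $H^n_{\text{\'et}}(X,\ZZ/m)$.
\end{itemize}
We also obtain derived rules of continuity and choice for arbitrary types. The complete semantics is that of sheaves, and not of hypersheaves. Accordingly, neither countable choice nor excluded middle is conservative over HoTT for the contractibility of geometric types.

The main difficulty is that syntax is strict, whereas $\Phi$ is left exact only up to coherent homotopy. We do not strictify $\Phi$. We place the \emph{sets} of terms and the topos $\cE_T$ inside one presheaf $\infty$-topos, and observe that the reflection onto $\cE_T$, though not left exact, preserves the pullbacks that gluing needs. As in~\cite{CRS}, the families coming from $\cE_T$ have a universe which is itself such a family.

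Section~\ref{sec:descent} studies reflections of this kind abstractly. Section~\ref{sec:gluing} uses them to glue HoTT along any left exact functor to an $\infty$-topos. Section~\ref{sec:terms} proves the two main theorems, and Section~\ref{sec:examples} gives the applications.

\section{Descent along a reflection}\label{sec:descent}

Our metatheory is classical, with arbitrarily large inaccessible cardinals. Limits and colimits have their $\infty$-categorical meaning~\cite{HTT}, except in model categories and models of type theory, where they are strict. Connectivity is indexed as in~\cite{HoTT}, so that the $(-1)$-connected maps are the surjections. We write $\omega$ for the external natural numbers.

\subsection{Descending maps and sharp maps}

Let $\iota:\cE\to\cP$ be a fully faithful functor between $\infty$-toposes, with left adjoint $L$. In place of left exactness, assume that
\begin{equation}\label{semilex}
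L(X\times_{\iota E}\iota E')\simeq LX\times_EE'
\end{equation}
by the canonical map, for all $X\to\iota E$ and $E'\to E$. An \emph{$L$-equivalence} is a map inverted by $L$.

\begin{definition}
A map $f:Y\to X$ of $\cP$ \emph{descends} if $Y\to X\times_{\iota LX}\iota LY$ is an equivalence. It is \emph{sharp} if $L(X'\times_XY)\to LX'\times_{LX}LY$ is an equivalence for every $X'\to X$.\footnote{These are the modal \'etale maps of~\cite{CR} and the modal fibrations of~\cite{Myers}. The word ``sharp'' comes from~\cite{Rezk}. For condition~\eqref{semilex}, see~\cite{GK}.}
\end{definition}

\begin{lemma}\label{closure}\leavevmode
\begin{parts}
\item $L$ gives an equivalence from descending maps over $X$ to $\cE_{/LX}$. In particular, a descending $L$-equivalence is an equivalence.
\item Descending maps are sharp. Both classes are closed under composition and base change.
\item $L$-equivalences are left orthogonal to descending maps.
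\item If $f:Y\to X$ is sharp and $Z\to Y$ descends, then $\prod_fZ\to X$ descends, and its image under $L$ is $\prod_{Lf}LZ$.
\end{parts}
\end{lemma}

\begin{proof}
For $E'\to LX$, condition~\eqref{semilex} shows that $L$ takes $X\times_{\iota LX}\iota E'$ to $E'$. This gives (i). It also shows that $L$ takes the base change along $X'\to X$ to $LX'\times_{LX}E'$. So descending maps are sharp and stable under base change, and the rest of (ii) is pasting of pullbacks. Part (iii) holds for maps in the image of $\iota$ by adjunction, hence for their base changes. For (iv), we have naturally in $X'\to X$
\begin{align*}
\Map_X(X',\textstyle\prod_fZ)&\simeq\Map_Y(X'\times_XY,Z)\simeq\Map_{LY}(LX'\times_{LX}LY,LZ)\\
&\simeq\Map_{LX}(LX',\textstyle\prod_{Lf}LZ)\simeq\Map_X(X',X\times_{\iota LX}\iota\textstyle\prod_{Lf}LZ).\qedhere
\end{align*}
\end{proof}

\subsection{Universes}

Choose inaccessible cardinals $\kappa_0<\kappa_1<\cdots$, with $\kappa_0$ sufficiently large for all the data at hand. An object is \emph{$i$-small} if it is $\kappa_i$-compact, and a map is $i$-small if it is relatively $\kappa_i$-compact. The $i$-small objects are closed under finite limits, subobjects, dependent products and $\kappa_i$-small colimits, and are preserved by $L$ and $\iota$. The $i$-small maps of $\cE$ have an $(i+1)$-small classifier $\cV_i$~\cite[\S6.1.6]{HTT}.

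\begin{proposition}\label{univ}
The object $\iota\cV_i$ classifies the $i$-small descending maps, and $\iota\cV_i\to1$ descends.
\end{proposition}

\begin{proof}
Let $f:Y\to X$ descend, and let $Y'\to X'$ be its base change to an $i$-small object. Since $Y'\simeq X'\times_{\iota LX'}\iota LY'$, the object $Y'$ is $i$-small exactly when $LY'\simeq LX'\times_{LX}LY$ is. The objects $LX'$ cover $LX$, so $f$ is $i$-small exactly when $Lf$ is. The first claim now follows from Lemma~\ref{closure}(i) and $\Map(X,\iota\cV_i)\simeq\Map(LX,\cV_i)$. The second holds for every map in the image of $\iota$.
\end{proof}

\subsection{Strict presentation}\label{strict}

Suppose now that $\cP=\Psh(\cD)$. Present $\cD$ by a small simplicial category, and let $\cM$ be the category of enriched simplicial presheaves on it, with the injective model structure. This is a presheaf topos and a right proper combinatorial simplicial model category, whose cofibrations are the monomorphisms. Pullbacks along fibrations are homotopy pullbacks. Dependent product along a fibration preserves fibrations and trivial fibrations, and computes the dependent product of $\cP$.

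Call a map of $\cM$ $i$-small if its fibers have cardinality less than $\kappa_i$. By~\cite[\S\S5, 8]{Shulman19}, there is a fibrant univalent universe whose strict pullbacks are exactly the $i$-small fibrations. It presents the classifier of $i$-small maps of $\cP$~\cite{Stenzel}. By Proposition~\ref{univ}, $\iota\cV_i$ is a subobject of this classifier. Present the inclusion by a fibration with $(i+1)$-small domain $V_i$. A map that lifts to $V_i$ up to homotopy lifts strictly. Therefore \emph{the strict pullbacks of the universal family over $V_i$ are exactly the $i$-small descending fibrations}.

\begin{lemma}\label{factor}\leavevmode
\begin{parts}
\item A monomorphism of $\cM$ that is an $L$-equivalence has the left lifting property against descending fibrations.
\item Let $f:Y\to X$ be a monomorphism with $Lf$ $i$-small, or any map between $i$-small objects. Then $f$ factors as a monic $L$-equivalence followed by an $i$-small descending fibration.
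\end{parts}
\end{lemma}

\begin{proof}
For a monic $L$-equivalence $Y\to Y'$ over $X$ and a descending fibration $Z\to X$, restriction $\Map_X(Y',Z)\to\Map_X(Y,Z)$ is a Kan fibration. It is a weak equivalence by Lemma~\ref{closure}(iii), hence surjective. For (ii), present $X\times_{\iota LX}\iota LY$ by an $i$-small fibration $Z\to X$. The unit is represented by an $L$-equivalence $Y\to Z$ over $X$, which is monic if $f$ is. In the second case, factor it through an $i$-small object as a cofibration followed by a trivial fibration.
\end{proof}

\section{Gluing along a left exact functor}\label{sec:gluing}

\subsection{The type theory}\label{theory}

By HoTT we mean the following system. Each type has a level $i\in\omega$. There are unit types at all levels, dependent sums and products at the maximum of the two levels, all with $\eta$-rules, and identity types. There is a type $\Nat$ of level $0$. The eliminators of $\Id$ and $\Nat$ reach all levels and compute judgmentally. The universe $\UU_i$ has level $i+1$, and its terms are in natural bijection with the types of level $i$. We write $\El_i\to\UU_i$ for its family. A category with families with this structure is a \emph{premodel}. A \emph{model} also has constants for the following axioms.
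\begin{itemize}
\item Function extensionality: a product of contractible types is contractible.
\item Each $\UU_i$ is univalent.
\item For $i\le j$, each span in $\UU_i$ has a cocone in $\UU_i$ that is universal among cocones in $\UU_j$.
\item Optionally, resizing: each proposition in $\UU_{i+1}$ is equivalent to one in $\UU_i$.
\end{itemize}
All results hold with or without resizing. In HoTT, each of these axioms is a proposition. The empty type is $\Id_\Nat(0,1)$, and pushouts give coproducts, sequential colimits and $n$-truncations~\cite{Rijke}.

For a contextual premodel $\cK$ with function extensionality, let $\cK_\infty$ be the localization of its category of contexts at the homotopy equivalences. We use the following known facts.
\begin{enumerate}[label=(F\arabic*)]
\item $\cK_\infty$ has finite limits. Localization preserves the terminal object and pullbacks of projections $\Gamma.A\to\Gamma$, and every object over $\Gamma$ is equivalent to a projection. The components of the space of sections of a projection are the terms of $A$ up to provable equality. Identity types represent diagonals, and a projection is inverted exactly when $A$ is contractible \cite{AKL}, \cite[\S\S7.5--7.6]{Cisinski}.
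\item $\cK_\infty$ is locally cartesian closed, with dependent products given by product types~\cite{Kapulkin}.
\item $\UU_i$ is univalent exactly when pulling back $\El_i$ gives, for each $x$, a monomorphism from $\Map(x,\UU_i)$ to the space of objects over $x$~\cite{GK,AP}.
\end{enumerate}
By (F1) and (F2), the type of cocones on a span represents the space of cocones. So the pushouts of the type theory are those of $\cK_\infty$, and likewise for truncations.

Let $\cC$ be the initial model and $\cH=\cC_\infty$. We identify a closed type with its context. The \emph{space of closed terms} of $A$ is $\Map_\cH(1,A)$.

\subsection{Syntactic projections are sharp}

For the rest of this section, fix an $\infty$-topos $\cE$ and a left exact functor $\Phi:\cH\to\cE$. Choose a small full subcategory $\cA\subseteq\cE$ such that the restricted Yoneda functor $\cE\to\Psh(\cA)$ is fully faithful with a left exact left adjoint $a$.

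Let $\cD$ be the comma $\infty$-category of triples $(e,\Gamma,u)$, where $e\in\cA$, $\Gamma$ belongs to the \emph{strict} category $\cC$, and $u:e\to\Phi\Gamma$. Define presheaves on $\cD$ by
\[
(\iota E)(e,\Gamma,u)=\Map_\cE(e,E),\qquad (F\Delta)(e,\Gamma,u)=\Hom_\cC(\Gamma,\Delta).
\]
The projection $p:\cD\to\cA$ has a fully faithful right adjoint, given by the empty context. Hence $p^*$ is fully faithful, and so is $\iota:\cE\to\cP=\Psh(\cD)$. Its left adjoint is $L=a\,p_!$.

\begin{proposition}\label{sharp}
The functor $L$ satisfies~\eqref{semilex} and preserves finite products. We have $LF\Delta\simeq\Phi\Delta$ naturally in $\Delta$, and each map $F(\Delta.A)\to F\Delta$ is sharp.
\end{proposition}

\begin{proof}
Since $p$ is a cartesian fibration, $(p_!X)(e)$ is the colimit of $X$ over the opposite of the fiber $\cD_e$. The presheaf $\iota E$ is constant on this fiber. So~\eqref{semilex} follows from universality of colimits of spaces and left exactness of $a$.

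The fiber $\cD_e$ is the category of elements of the functor $\Map(e,\Phi-)$ on $\cC$. This functor is the colimit of the corepresentables at its elements. Thus the map $F\Delta\to\iota\Phi\Delta$ sending $\sigma$ to $\Phi(\sigma)u$ is an $L$-equivalence.

By the formula for mapping spaces in a comma category, $(e,\Gamma,u)$ represents the presheaf
\[
X=\iota e\times_{\iota\Phi\Gamma}F\Gamma.
\]
Colimits are universal, so the remaining claims need only be tested on such presheaves. A product of two of them is $\iota(e\times e')\times_{\iota\Phi(\Gamma\times\Gamma')}F(\Gamma\times\Gamma')$, which $L$ takes to $e\times e'$ by~\eqref{semilex}. Also $L1=L\iota1=1$. Finally, a map $X\to F\Delta$ is a substitution $\sigma:\Gamma\to\Delta$, and
\[
X\times_{F\Delta}F(\Delta.A)\simeq\iota e\times_{\iota\Phi\Gamma}F(\Gamma.A\sigma).
\]
By~\eqref{semilex}, $L$ takes this to $e\times_{\Phi\Gamma}\Phi(\Gamma.A\sigma)$. That is $e\times_{\Phi\Delta}\Phi(\Delta.A)$, because $\Phi$ is left exact.
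\end{proof}

Section~\ref{sec:descent} therefore applies. We take $\kappa_0$ so large that all values of $\Phi$ are $0$-small. Since $F\Delta$ is a presheaf of sets, $F$ is also a strict functor $\cC\to\cM$ preserving the terminal object and pullbacks of projections. Any map of discrete presheaves is an injective fibration, because weak equivalences induce bijections on components. So $F$ takes projections to $0$-small sharp fibrations.

\subsection{The glued model}

A context of $\cG$ is a pair $\hat\Gamma=(\Gamma,\Gamma\bu\to F\Gamma)$, with $\Gamma$ in $\cC$ and $\Gamma\bu$ in $\cM$. A substitution is a pair of maps making the evident square commute. For a type $A$ over $\Gamma$, put
\[
\Gamma\bu[A]=\Gamma\bu\times_{F\Gamma}F(\Gamma.A).
\]
A type $\hat A$ of level $i$ over $\hat\Gamma$ is a type $A$ of level $i$ over $\Gamma$ together with a map $\Gamma\bu[A]\to V_i$. This classifies an $i$-small descending fibration $A\bu\to\Gamma\bu[A]$, the \emph{predicate} of $\hat A$. We set $\hat\Gamma.\hat A=(\Gamma.A,A\bu)$, and terms are sections of the projection. Note that $A\bu\to\Gamma\bu$ is a sharp fibration.

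\begin{proposition}\label{premodel}
$\cG$ is a premodel, and $\cG\to\cC$ preserves this structure strictly. The second components of reflexivity maps are $L$-equivalences, and so is the map $\omega\to\Nat\bu$ given by the numerals.
\end{proposition}

\begin{proof}
Types of level $i$ are represented by $\hat\UU_i=(\UU_i,W_i)$, where $W_i$ is the dependent product of $F\El_i\times V_i$ along $F\El_i\to F\UU_i$. The premises of each rule are represented by an object built from the $\hat\UU_i$ by extensions and the dependent products described below. It lies over the corresponding context of $\cC$. As in Voevodsky's construction~\cite{KL}, it suffices to give each conclusion in this generic case, above the syntactic conclusion. The other instances are then defined by substitution.

\emph{Sums, products and universes.} These are as usual in gluing~\cite{Shulman15,KHS}, and we only have to check that their predicates descend. The predicate of a unit type is an identity. The predicate of $\sum_{\hat A}\hat B$ is the composite of that of $\hat B$ with a base change of that of $\hat A$. For the product, let $X=\Gamma\bu[\prod_AB]$ and $Y=X\times_{\Gamma\bu}A\bu$. Pull back the predicate of $\hat B$ along the application map $Y\to A\bu[B]$, and take the dependent product along the sharp fibration $Y\to X$. The result has the strict universal property of a dependent product in $\cG$. It descends by Lemma~\ref{closure}(iv), and so does $W_i\to F\UU_i$. All these fibrations have the required size, so they have classifying maps to the appropriate $V_j$.

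\emph{Identity types.} Let $\hat A$ be the generic type over $\hat\UU_i$. Reflexivity gives a split monomorphism
\[
A\bu\longrightarrow(\hat\UU_i.\hat A.\hat A)\bu[\Id_A].
\]
After applying $L$, both sides are $i$-small over $LW_i$, so the map between them is $i$-small. By Lemma~\ref{factor}(ii), it factors as a monic $L$-equivalence $\rho:A\bu\to P$ followed by an $i$-small descending fibration. This fibration is the predicate of the identity type, and $\rho$ is reflexivity. Both $A\bu$ and $P$ are sharp fibrations over $W_i$. Hence $\rho$ remains a monic $L$-equivalence after any base change $\Theta\bu\to W_i$.

Now let $\hat\Theta$ represent the premises of elimination. Pulling back the predicate of the motive along the syntactic eliminator gives a descending fibration over $\Theta\bu\times_{W_i}P$. The reflexivity case gives a section of it over $\Theta\bu\times_{W_i}A\bu$. By Lemma~\ref{factor}(i), this section extends strictly. The extension is an eliminator satisfying the computation rule.

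\emph{Natural numbers.}\footnote{Reflecting $\omega$ once would lose the computation rule for the successor. The same problem is solved in~\cite{CRS} by a higher inductive type.} The monoid $\omega$ acts on $F\Nat$ by the successor. We construct $0$-small objects $X_\alpha$ with $\omega$-actions and equivariant maps to $F\Nat$. Start with $X_0=\omega$, and take colimits at limit stages. Factor $X_\alpha\to F\Nat$ through $R_\alpha$ by Lemma~\ref{factor}(ii), and extend the action freely:
\[
X_{\alpha+1}=X_\alpha\amalg_{\omega\times X_\alpha}(\omega\times R_\alpha).
\]
Each $X_\alpha\to X_{\alpha+1}$ is a monic $L$-equivalence which factors through $R_\alpha$. Choose a regular $\lambda<\kappa_0$ such that $\iota$ preserves $\lambda$-filtered colimits and fibrations are closed under them. Then $X_\lambda=\colim_{\alpha<\lambda}R_\alpha$ is a descending fibration over $F\Nat$. We take $\Nat\bu=X_\lambda$, with successor given by the action.

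Let $\hat\Theta$ represent the premises of induction. As before, the motive gives a descending fibration $Z\to\Theta\bu\times X_\lambda$. The base case is a section over $\Theta\bu\times\{0\}$, and the step lifts the $\omega$-action to $Z$. The computation rules ask for an equivariant section extending the base case. There is one over $\Theta\bu\times X_0$. Given one over $\Theta\bu\times X_\alpha$, extend it to $\Theta\bu\times R_\alpha$ by Lemma~\ref{factor}(i), which applies since $L$ preserves products. It then extends equivariantly to $\Theta\bu\times X_{\alpha+1}$ by the pushout formula. At limit stages take unions.
\end{proof}

From now on we restrict $\cG$ to its contextual core, whose contexts are the finite lists of types.

\subsection{Comparison with Artin gluing}

Let $\Gl(\Phi)$ be the $\infty$-category of pairs $(A,E\to\Phi A)$, where $A\in\cH$ and $E\in\cE$ is $i$-small for some $i$. Finite limits and colimits are computed componentwise. So is the factorization into an $n$-connected and an $n$-truncated map, because $\Phi$ preserves $n$-truncated maps. Define
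\[
Q:\cG\to\Gl(\Phi),\qquad Q\hat\Gamma=(\Gamma,\;L\Gamma\bu\to LF\Gamma\simeq\Phi\Gamma).
\]
By sharpness, $Q$ preserves pullbacks of projections. It preserves the terminal object and inverts reflexivity maps. Hence it identifies homotopic maps and inverts homotopy equivalences.

\begin{lemma}\label{contr}
For a type $\hat A$ over $\hat\Gamma$, the following are equivalent:
\begin{enumerate}
\item $\hat A$ is contractible in $\cG$,
\item $Q$ inverts $\hat\Gamma.\hat A\to\hat\Gamma$,
\item $A$ is contractible in $\cC$ and the predicate of $\hat A$ is a trivial fibration.
\end{enumerate}
Consequently, $\cG$ satisfies function extensionality.
\end{lemma}

\begin{proof}
We have just seen that 1 implies 2. If $A$ is contractible, then $\Gamma\bu[A]\to\Gamma\bu$ is an $L$-equivalence by sharpness. So 2 and 3 are equivalent by (F1) and Lemma~\ref{closure}(i). Assume them. Then $Q$ inverts both the diagonal of $\hat A$ and reflexivity, so the identity type of $\hat A$ also satisfies 2 and 3. Every object of $\cM$ is cofibrant. We can therefore lift first a center of $A$ and then a contraction to terms of $\cG$, which gives 1.

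Condition 3 passes from $\hat B$ to $\prod_{\hat A}\hat B$, since dependent products in $\cM$ preserve trivial fibrations. This is function extensionality.
\end{proof}

\begin{proposition}\label{compare}
$Q$ induces an equivalence $\cG_\infty\simeq\Gl(\Phi)$.
\end{proposition}

\begin{proof}
The induced functor is left exact and conservative, by (F1) and Lemma~\ref{contr}. It is also essentially surjective on each slice. Indeed, an object over $Q\hat\Gamma$ is given by a projection $\Gamma.A\to\Gamma$ and a map
\[
E\longrightarrow L\Gamma\bu\times_{\Phi\Gamma}\Phi(\Gamma.A)\simeq L(\Gamma\bu[A]).
\]
This map is $i$-small for all large $i$, and we can raise $A$ to such a level by taking its product with a unit type. By Lemma~\ref{closure}(i), the map then comes from a predicate on $A$.

These properties suffice (compare~\cite[\S7.6]{Cisinski}). The graph of any map $Qx\to Qy$ is the image of some $z\to x\times y$, and $z\to x$ is invertible by conservativity. So $Q$ is surjective on components of mapping spaces. The same holds in each slice. Path spaces of mapping spaces are spaces of sections of equalizers, so $Q$ is surjective on components of all iterated path spaces. Hence it is fully faithful.
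\end{proof}

\begin{theorem}\label{gluing}
The projection $\Gl(\Phi)\to\cH$ has a section $s$ preserving finite limits, dependent products, pushouts and $n$-connected maps, with the following properties.
\begin{parts}
\item The numerals exhibit the second component of $s(\Nat)$ as $\coprod_\omega1$.
\item Let $y\to x=(\Theta,E)$ have $0$-small second component, and let $\Theta\to\UU_0$ classify its first component. This classifying map lifts to a map $x\to s(\UU_0)$ along which $s(\El_0)$ pulls back to $y$.
\end{parts}
\end{theorem}

\begin{proof}
By Lemma~\ref{closure}(iv), $LW_i$ is the dependent product of $\Phi\El_i\times\cV_i$ along $\Phi\El_i\to\Phi\UU_i$. So the lifts of a map $A:\Theta\to\UU_i$ to $x\to Q\hat\UU_i$ form the space of $i$-small maps into $E\times_{\Phi\Theta}\Phi(\Theta.A)$. This embeds in the space of all objects over $x$ with first component $\Theta.A$. As $\UU_i$ is univalent in $\cC$, (F3) and Proposition~\ref{compare} show that $\hat\UU_i$ is univalent in $\cG$.

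This description also shows that $Q\hat\UU_i$ classifies exactly the maps whose first component has level $i$ and whose second component is $i$-small. These are closed under pushouts over a fixed base, so $\cG$ satisfies the pushout axioms. Monomorphisms of $\cE$ are $0$-small, so $\cG$ satisfies resizing if $\cC$ does.

Each axiom $\hat A$ thus has a proof in $\cG$, lying over some term $t$ of $\cC$. We need one over the constant $c$ of $\cC$. Since $A$ is a proposition, $t$ and $c$ give homotopic points of $\Phi A$. The predicate of $\hat A$ descends, so its fibers at $Ft$ and $Fc$ are weakly equivalent fibrant objects of $\cM$. The first has a point, and hence so does the second.

Now $\cG\to\cC$ is a morphism of models, and it has a section by initiality. Localize this section and compose with $Q$ to get $s$. A morphism of models preserves all type formers, which gives the preservation properties. Part (i) follows from Proposition~\ref{premodel}, and (ii) from the description of $Q\hat\UU_0$.
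\end{proof}

\section{Sheaves of closed terms}\label{sec:terms}

\subsection{Geometric theories}

We consider signatures with finitely many sorts and function symbols, and with finitely many relation symbols or $\omega$-indexed families of relation symbols of fixed arity. A \emph{theory} $T$ is a list of sequents
\begin{equation}\label{sequent}
\varphi(\vec x)\;\vdash\;\bigvee_{k\in I}\exists\vec y_k.\,\psi_k(\vec x,\vec y_k),
\end{equation}
where $\varphi$ and the $\psi_k$ are finite conjunctions of atomic formulas, and $I$ is finite or $\omega$. We require the sequents and their disjuncts to be enumerated primitive recursively. The theory is \emph{coherent} if every $I$ is finite. Any recursively axiomatized coherent theory in such a signature can be put in this form.

The closed type $B=\Mod_T$ consists of sets in $\UU_0$, operations, relations valued in the propositions of $\UU_0$, and a proof of $\prod_{n:\Nat}\Ax(n)$. Here $\Ax(n)$ is the truth of the $n$th sequent, defined by recursion on codes, with disjunctions and existential quantifiers truncated. For a numeral $n$, it is equivalent to that sequent written out, where an infinite disjunction is read as $\exists k:\Nat.\,\chi(k,\vec x)$ for a family $\chi$ whose values at numerals are the disjuncts.

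Let $T_0$ consist of the Horn axioms of $T$, those with one disjunct and no quantifier. Let $C$ be the opposite of the category of finitely presented $T_0$-models. Left exact functors out of $C$ are $T_0$-models in the $0$-truncated objects of the target. So the tautological model over $B$ is a left exact functor
\[
M:C\to\cH_{/B}.
\]
Each axiom~\eqref{sequent} gives a family $([\varphi\wedge\psi_k]\to[\varphi])_{k\in I}$ in $C$. Its pullbacks are the \emph{basic covers}. We say that $T$ has \emph{unique witnesses} if all these maps are monomorphisms. This holds for propositional theories and for local rings.

Let $\cE_T$ be the $\infty$-topos of sheaves for the topology generated by the basic covers. A presheaf is a sheaf exactly when it is local for the sieves of basic covers~\cite[\S\S6.2.1--6.2.2]{HTT}. We do not hypercomplete. The sheafified Yoneda functor $G:C\to\cE_T$ is the generic model of $T$~\cite[D3.1]{Johnstone}.

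\begin{definition}
For $A$ in $\cH_{/B}$, the \emph{presheaf of terms} of $A$ is $NA(c)=\Map_B(Mc,A)$. Its sheafification $\Phi A\in\cE_T$ is the \emph{sheaf of terms} of $A$.
\end{definition}

The functor $\Phi$ is left exact. It is the left Kan extension of $G$ along $M$, and we write $\eta:G\to\Phi M$ for the unit.

\subsection{Canonicity over a classifying topos}

Call a functor from $\cH_{/B}$ to an $\infty$-topos \emph{geometric} if it preserves finite limits, pushouts and $n$-connected maps for all $n$, and if the numerals exhibit the image of $B\times\Nat$ as $\coprod_\omega1$. Such a functor also preserves the empty type and truncations.

Define $\Gl(\Phi)$ as before, with $\cH_{/B}$ in place of $\cH$, and take $\kappa_0$ so large that the values of $G$ are $0$-small. The unit $\eta$ gives a left exact functor $\hat M=(M,G):C\to\Gl(\Phi)$.

\begin{lemma}\label{generic}
The projection $\Gl(\Phi)\to\cH_{/B}$ has a section which takes $M$ to $\hat M$ and whose second component is geometric.
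\end{lemma}

\begin{proof}
Let $s$ be the section given by Theorem~\ref{gluing} for $\Phi'=\Phi(B\times-):\cH\to\cE_T$. The diagonal of $B$ defines an object $x=(B,1\to\Phi'B)$. By left exactness, $\Gl(\Phi')_{/x}\simeq\Gl(\Phi)$. Any lift $x\to s(B')$ of a map $B\to B'$ gives a functor $\cH_{/B'}\to\Gl(\Phi)$, by applying $s$ and pulling back. This functor preserves finite limits and dependent products, and its second component is geometric. We need a lift of the identity of $B$ that classifies $\hat M$. Since $B$ is an iterated sum, we construct it one entry at a time.

The sorts lift by Theorem~\ref{gluing}(ii). The proofs that they are sets lift because the sorts of $\hat M$ are $0$-truncated. The operations of $\hat M$ lift those of $M$, because $s$ preserves function types. A relation lifts by Theorem~\ref{gluing}(ii) applied to the corresponding monomorphism of $\hat M$. For a family of relations $R_n$, use the monomorphism with components $\sum_{n:\Nat}R_n$ and $\coprod_{n\in\omega}G(R_n)$, as Theorem~\ref{gluing}(i) allows.

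It remains to show that the proposition $\prod_{n:\Nat}\Ax(n)$ is now sent to the terminal object. This means that the subobject $\Ax$ of $\Nat$ is sent to an equivalence. On first components, this holds by definition of $B$. On second components, it can be tested at each numeral $n$. There $\Ax(n)$ asserts the inclusion of subobjects~\eqref{sequent}, and inclusion in $\Gl(\Phi)$ is tested componentwise. The first component again holds by definition of $B$. A geometric functor preserves conjunctions and images, and takes $\exists k:\Nat$ to the union over $k\in\omega$. So the second component is the sequent~\eqref{sequent} for $G$, which is true.
\end{proof}

\begin{theorem}\label{canonicity}
For every theory $T$, the functor $\Phi:\cH_{/\Mod_T}\to\cE_T$ is geometric, and $\eta:G\to\Phi M$ is an equivalence.
\end{theorem}

\begin{proof}
Lemma~\ref{generic} gives a geometric functor $\Psi$, a transformation $r:\Psi\to\Phi$, and an equivalence $\epsilon:G\to\Psi M$ with $rM\circ\epsilon\simeq\eta$. Since $\Phi$ is a left Kan extension, there is $\sigma:\Phi\to\Psi$ with $\sigma M\circ\eta\simeq\epsilon$. Then $(r\sigma)M\circ\eta\simeq\eta$, so $r\sigma$ is the identity.

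Thus $\Phi$ is a retract of $\Psi$. Its comparison maps for pushouts and for $\Nat$ are retracts of equivalences, and it takes $n$-connected maps to retracts of $n$-connected maps. Hence it is geometric. Finally, $\sigma M$ has the left inverse $rM$ and the right inverse $\eta\epsilon^{-1}$. So it is invertible, and therefore $\eta$ is too.
\end{proof}

\subsection{Full completeness}

Interpreting HoTT in $\cE_T$~\cite{Shulman19} and substituting the generic model for the variable of type $B$ gives a geometric functor $\sem-:\cH_{/B}\to\cE_T$ with $\sem M\simeq G$. These are the only properties of the interpretation that we use. Evaluation of terms defines a transformation $\theta:\Phi\to\sem-$, corresponding to this equivalence under the Kan extension.

\begin{definition}
The \emph{geometric types} over $B$ form the smallest class of objects of $\cH_{/B}$ which contains the $Mc$, is closed under equivalences, pullbacks, pushouts and fiberwise $n$-truncation of maps between its members, and contains $\sum_{n:\Nat}A(n)$ whenever it contains $A(n)$ for each numeral $n$. The \emph{finite types} are generated by the $Mc$ and the empty type under pushouts.
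\end{definition}

The maps and families in this definition may be arbitrary terms of HoTT. Geometric types are closed under identity types, suspensions, smash products and sequential colimits.

\begin{corollary}\label{local}
If $A$ is geometric, then $\theta_A:\Phi A\to\sem A$ is an equivalence.
\end{corollary}

\begin{proof}
This holds for $A=Mc$ by Theorem~\ref{canonicity}. Both functors preserve pullbacks, pushouts and truncations. Both take $\sum_{n:\Nat}A(n)$ to the coproduct of the images of the $A(n)$, since coproducts in $\cE_T$ are universal.
\end{proof}

To pass from sheaves of terms to actual terms, we have to patch inside the syntax.

\begin{lemma}\label{patch}
Let $T$ be coherent and let $A$ be any type over $B$. If $A$ is $n$-truncated for some $n\in\omega$, or if $T$ has unique witnesses, then $NA$ is a sheaf.
\end{lemma}

\begin{proof}
Extend $M$ to a functor $M_!$ on finite colimits of representable presheaves, preserving finite colimits. Then $\Map(P,NA)\simeq\Map_B(M_!P,A)$. The functor $M_!$ preserves fiber products over $c$ of finite coproducts of representables. An iterated join over $c$ is the colimit of a punctured cube of fiber products, so $M_!$ preserves iterated joins of such coproducts.

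Let $(c_k\to c)$ be a basic cover, and let $P$ be the coproduct of the representables at the $c_k$. The corresponding axiom says that $M_!P\to Mc$ is surjective. So its $l$th join power is $(l-2)$-connected~\cite{Rijke}. The sieve generated by the cover is the colimit of the join powers $P^{*l}$. If $A$ is $n$-truncated, then $NA(c)\to\Map(P^{*l},NA)$ is an equivalence for $l\ge n+2$, and the sheaf condition follows by taking the limit.

If $T$ has unique witnesses, the sieve is the finite join of the subobjects $c_k$. Its image under $M_!$ is the union of the $Mc_k$, which is $Mc$.
\end{proof}

\begin{theorem}\label{main}
Let $T$ be coherent, let $S$ be a finite type and $A$ a geometric type over $\Mod_T$. Assume that $A$ is $n$-truncated for some $n$, or that $T$ has unique witnesses. Then interpretation is an equivalence from the space of closed terms of
\[
\prod_{m:\Mod_T}\bigl(S(m)\to A(m)\bigr)
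\]
to the space $\Map_{\cE_T}(\sem S,\sem A)$. In particular, every map $\sem S\to\sem A$ is definable, and two terms are provably equal exactly when their interpretations are homotopic.
\end{theorem}

\begin{proof}
As functors of $S$, both sides take finite colimits to limits. So we may assume $S=Mc$. The map is then $NA(c)\to\Phi A(c)\to\sem A(c)$, which is an equivalence by Lemma~\ref{patch} and Corollary~\ref{local}.
\end{proof}

\begin{remark}
There are only countably many terms, so the theorem fails for $S=A=\Nat$ and the empty theory. The assumption on $A$ or $T$ cannot be dropped either. For the theory of sets with exactly two elements, $\cE_T$ is the $\infty$-topos of spaces over $\RR P^\infty$. The geometric type $\colim_n\prod_{k\le n}K(\ZZ/2,k)$ has uncountably many homotopy classes of sections there.
\end{remark}

\begin{remark}
The argument also applies to the theory of one untruncated type. Take $B=\UU_0$, let $C$ be the opposite of the $\infty$-category of finite spaces, and use no covers. Left exact functors out of $C$ are just objects, so Lemma~\ref{generic} follows directly from Theorem~\ref{gluing}(ii). Thus, for $S$ finite and $A$ geometric, the closed terms of $\prod_{X:\UU_0}(S(X)\to A(X))$ are the natural transformations between the corresponding functors on finite spaces.
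\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Case of a point}

For the empty theory, $\cE_T$ is the $\infty$-category of spaces, and $\Phi X$ is the space $|X|$ of closed terms of $X$.

\begin{corollary}\label{point}
For a closed geometric type $X$, the space $|X|$ is equivalent to the interpretation of $X$ in spaces. The closed finite types form a full subcategory of $\cH$ equivalent to that of finite CW complexes.
\end{corollary}

\begin{proof}
The first claim and full faithfulness are Theorem~\ref{main}. Attaching maps are therefore definable, and essential surjectivity follows by induction on the number of cells.
\end{proof}

So an extension or lifting problem between finite complexes has a solution in HoTT exactly when it has one classically. For example, the fold map $S^7\vee S^7\to S^7$ extends to $S^7\times S^7$ by a closed term. A proof of this within type theory is the subject of~\cite{S7}.

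\subsection{Case of schemes}

Let $T_0$ be the theory of commutative rings, so that $C$ consists of the affine schemes $X$ of finite type over $\ZZ$. The fiber of $MX$ at a ring $R$ is the set $X(R)$ of solutions of the equations of $X$.

The theory of local rings gives the Zariski topology and has unique witnesses. By Theorem~\ref{main}, every closed term of $\prod_R(X(R)\to R)$ is provably a polynomial function. Moreover, if any family over $X(R)$ is provably merely inhabited, it has sections over the members of a finite Zariski cover of $X$. This follows from Lemma~\ref{patch} and the fact that $\Phi$ preserves surjections. These two statements are rule forms of the duality and local choice axioms of synthetic algebraic geometry~\cite{CCH}.

Now take for $T$ the coherent theory of strictly henselian local rings, whose topology is the \'etale topology~\cite{Hakim,Wraith}.

\begin{corollary}\label{etale}
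Let $\Lambda$ be $\ZZ/m$, $\ZZ$ or $\mathbb{G}_m$. For every $X$ in $C$ and every $n$, the closed terms of
\[
\prod_{R:\Mod_T}\bigl(X(R)\to K(\Lambda(R),n)\bigr),
\]
up to provable equality, are in bijection with $H^n_{\text{\rm\'et}}(X,\Lambda)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{canonicity}, $\Phi$ takes the family of groups $\Lambda(R)$ to the sheaf $\Lambda$. It preserves loop spaces, truncatedness and connectedness, so it takes $K(\Lambda(R),n)$ to the Eilenberg--Mac Lane object of $\Lambda$. The sections of the latter compute sheaf cohomology~\cite[\S7.2.2]{HTT}. Lemma~\ref{patch} identifies these sections with terms.
\end{proof}

\subsection{Case of compact sets of reals}

A \emph{box} in $\RR^d$ is a product of open intervals with rational or infinite endpoints. Let $O_0,O_1,\dots$ be a primitive recursive sequence of boxes, finitely many of which cover the complement of a bounded set. Let $K$ be the complement of their union, a compact space. Let $K(\RR)$ be the \emph{type} of $d$-tuples of Dedekind reals~\cite[\S11.2]{HoTT} lying in no $O_n$.

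This includes any subset of a cube given by finitely many rational polynomial inequalities $f\ge0$: enumerate the boxes on which interval arithmetic refutes one of the defining conditions. In particular, it includes spheres and finite simplicial complexes.

The type $K(\RR)$ is $\Mod_T$ for a propositional theory $T$. The atoms are $q<x$ and $x<q$, for each coordinate $x$ and rational $q$. The axioms are, for $q<q'$,
\begin{equation}\label{cuts}
q'<x\vdash q<x,\qquad x<q\vdash x<q',\qquad q<x\wedge x<q\vdash\bot,\qquad\vdash q<x\vee x<q',
\end{equation}
together with $\vec x\in O_n\vdash\bot$ and the infinitary axioms saying that both halves of each cut are inhabited and open. The locale presented by $T$ is $K$. Since $C$ is a poset with finite meets, $\cE_T\simeq\Sh(K)$ by~\cite[\S6.4.5]{HTT}. The theory is not coherent, but compactness replaces Lemma~\ref{patch}.

\begin{theorem}\label{compact}
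For every family $A$ over $K(\RR)$, the space of closed terms of $\prod_{x:K(\RR)}A(x)$ is equivalent to the space of global sections of $\Phi A\in\Sh(K)$. If $A$ is geometric, this is the space of global sections of $\sem A$.
\end{theorem}

\begin{proof}
Let $D$ be the lattice of finite unions of boxes. On any finite set of atoms, a two-valued model of~\eqref{cuts} agrees with a point of $\RR^d$. Hence $D$ is the distributive lattice presented by~\eqref{cuts}, and $M$ extends to a lattice homomorphism from $D$ to the propositions over $B=K(\RR)$.

The sheaves for~\eqref{cuts} alone are the presheaves on $D$ that take $\emptyset$ to a point and binary unions to pullbacks. Call these \emph{finitary}. The presheaf $P_A(U)=\Map_B(MU,A)$ is finitary and extends $NA$. So $\Phi A$ is its reflection into $\Sh(K)$, which is embedded in the finitary presheaves by evaluating at $U\cap K$.

We compute this reflection. By~\cite[Theorem 7.3.4.9]{HTT}, a sheaf on $K$ is the same as a presheaf on compact subsets which takes $\emptyset$ to a point, takes binary unions to pullbacks, and whose value at $Z$ is the colimit of its values at compact neighborhoods of $Z$. For $P$ finitary and $Z\subseteq K$ compact, put
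\begin{equation}\label{germs}
P^+(Z)=\colim_{Z\subseteq U\in D}P(U).
\end{equation}
This satisfies the three conditions. For the second, filtered colimits commute with pullbacks, and the sets $U_1\cup U_2$ and $U_1\cap U_2$ with $U_j\supseteq Z_j$ form neighborhood bases of $Z_1\cup Z_2$ and $Z_1\cap Z_2$. There is a natural map
\[
P(U)\longrightarrow\lim_{Z\subseteq U\cap K}P^+(Z)=P^+(U\cap K).
\]
It is an equivalence if $P$ comes from $\Sh(K)$, and it is always inverted by $(-)^+$. So $(-)^+$ is the reflection~\cite[Proposition 5.2.7.4]{HTT}, and $\Phi A=P_A^+$.

If $U\in D$ contains $K$, then by compactness $U$ and finitely many $O_n$ cover $\RR^d$. This is an equation in $D$, and each $MO_n$ is empty, so $MU=B$. Thus the diagram defining $P_A^+(K)$ is constant, with value $\Map_B(B,A)$. The last claim is Corollary~\ref{local}.
\end{proof}

\begin{corollary}\label{cohesion}
Let $X$ be a closed geometric type. The closed terms of $K(\RR)\to X$, up to provable equality, are in bijection with the homotopy classes of continuous maps from $K$ to a CW complex representing $|X|$. In particular, those of $K(\RR)\to K(\ZZ,n)$ form the \v Cech cohomology group $\check H^n(K,\ZZ)$.
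\end{corollary}

\begin{proof}
There is a natural map from the constant sheaf on $|X|$ to $\Phi(B\times X)$. Both sides are geometric functors of $X$, so it is an equivalence for geometric $X$. On a paracompact space, the components of the global sections of a constant sheaf are homotopy classes of maps~\cite[Theorem 7.1.0.1]{HTT}.
\end{proof}

Thus every definable map from the unit interval to $X$ is provably constant. This is a rule form, for the interval, of the axiom of real cohesion~\cite{Shulman18}. The next rules apply to arbitrary types.

\begin{corollary}\label{rules}
Let $A$ be a family over $K(\RR)$.
\begin{parts}
\item If HoTT proves $\prod_x\|A(x)\|$, then $K$ is covered by finitely many boxes over each of which $A$ has a section.
\item If $f:K(\RR)\to\RR$ is a closed term and $\varepsilon>0$ is rational, then $K$ is covered by finitely many boxes on each of which $f$ is provably within $\varepsilon$ of a rational constant.
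\item If $K$ has covering dimension at most $n$, and HoTT proves that every $A(x)$ is $(n-1)$-connected, then $\prod_xA(x)$ has a closed term.
\end{parts}
\end{corollary}

\begin{proof}
In (i), $\Phi A\to1$ is surjective by Theorem~\ref{canonicity}, so the stalks of $\Phi A$ are inhabited. Apply~\eqref{germs} to points and use compactness. For (ii), do the same with $A(x)=\sum_{q:\QQ}|f(x)-q|<\varepsilon$. Since $\Phi\QQ$ is the constant sheaf, the first component of a section is constant on a smaller box. For (iii), $\Phi A$ is $(n-1)$-connected, and such a sheaf on a paracompact space of dimension at most $n$ has a global section~\cite[Theorem 7.2.3.6]{HTT}.
\end{proof}

\subsection{Countable choice is not conservative}

By Barr's theorem~\cite{Barr}, a geometric sequent proved with excluded middle and choice holds in every Grothendieck topos. The next example shows that this fails for the contractibility of geometric types, and that hypersheaves cannot replace sheaves in Theorem~\ref{main}. It adapts Lurie's example on the Hilbert cube~\cite[Counterexample 6.5.4.8]{HTT}.

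Let $T$ have propositional letters $p_n,q_n$ and axioms $\vdash p_n\vee q_n$. Let $S_n$ be a point $*$ with a loop attached for each proof of $p_n\wedge q_n$. The join of $p_n$ and $q_n$ is contractible. Map it to $S_n$ by sending both sides to $*$ and the gluing path to the loop. This defines $t_n:S_n$, and each of $p_n$ and $q_n$ implies $t_n=*$. Using smash products, put
\[
Z_0=S^0,\qquad Z_{n+1}=Z_n\wedge S_n,\qquad Z=\colim_nZ_n,
\]
with transition maps $z\mapsto z\wedge t_n$. The type $Z$ is geometric over $\Mod_T$.

\begin{proposition}\label{barr}
The contractibility of $Z$ follows from countable choice, follows from excluded middle, and holds in the hypercompletion of $\cE_T$. It fails in $\cE_T$ and is not provable in HoTT.
\end{proposition}

\begin{proof}
Either principle gives $\|\prod_n(p_n+q_n)\|$. Given such a sequence, all transition maps are constant, so $Z$ is contractible. Each $S_n$ is connected, so $Z_n$ is $(n-1)$-connected. Hence $\sem Z$ is $\infty$-connected and becomes terminal in the hypercompletion.

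The sheaf conditions for $T$ are finite limits, so global sections in $\cE_T$ commute with sequential colimits. If $\sem Z$ were terminal, some $t_0\wedge\dots\wedge t_{n-1}$ with $n\ge1$ would therefore be homotopic to the base point. Pull back to $\Sh([0,1]^n)$ along the model with $p_i=\{x_i<1\}$ and $q_i=\{x_i>0\}$ for $i<n$, and all other letters true. Let $\Lambda_i$ be the extension by zero of $\ZZ$ from $\{0<x_i<1\}$, and map $S_i$ to $K(\Lambda_i,1)$ by sending the loop to $1$. By the Mayer--Vietoris sequence, $t_i$ goes to the pullback along $x_i$ of a generator of $H^1([0,1],\{0,1\})$. The cup product then sends $t_0\wedge\dots\wedge t_{n-1}$ to a generator of $H^n([0,1]^n,\partial[0,1]^n)\cong\ZZ$. It sends the base point to $0$, a contradiction.
\end{proof}

\section{Related and future work}

Homotopy canonicity was proved by Shulman~\cite{Shulman15} under a truncation axiom, and by Coquand, Huber and Sattler~\cite{CHS} for cubical type theory, before the general results~\cite{KS,Bocquet}. The closest predecessor of Corollary~\ref{point} is a theorem of Uemura~\cite{Uemura}: global sections preserve higher inductive types in the initial $\infty$-category with finite limits and such types. These results all concern sheaves on a point. The retraction in the proof of Theorem~\ref{canonicity} is the argument of Freyd and Lafont, applied to the generic model.

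Petrowitsch~\cite{Petrowitsch} and Maruyama~\cite{Maruyama} have recently proved internal language theorems for sums, products, identity types and univalent universes. They also use Shulman's universes, and Maruyama also combines strict and homotopical data in one presheaf category. Their work suggests another route to Theorem~\ref{gluing}, though natural numbers and pushouts would need separate treatment. A geometric variant of type theory for classifying $\infty$-toposes is developed in~\cite{MaruyamaGeom}. Our results concern the terms of the full type theory.

Several questions remain. We have not treated cumulative universes, judgmental computation rules for pushouts, or higher inductive types beyond those built from pushouts. Our metatheory is classical, and the models of~\cite{CRS,CHoS} may allow a constructive proof. Finally, we do not know whether Corollary~\ref{cohesion} holds for the whole real line. Derived rules for non-compact spaces, as in~\cite{BM}, are obtained by carrying out the sheaf argument inside the formal system, and we do not know how to do this for HoTT.

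\end{document}
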